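\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\Tr}{\mathrm{Tr}}

\title{Vanishing and Sign of the Indicators of Semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
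The $n$-th Frobenius-Schur indicator of the regular representation of a semisimple complex Hopf algebra generalizes the number of solutions of $x^n=1$ in a finite group. For $n=2$, it is the trace of the antipode. We show that this trace can be zero or negative, and we determine all of its possible values: they are $1$ and the even integers. Then, we prove that the $n$-th indicator vanishes on some semisimple Hopf algebra if and only if $n$ is even, and that it takes negative values for every $n\geq 2$. The non-vanishing for odd $n$ follows from a congruence at the prime $2$, which holds in every weakly integral fusion category. As a consequence, the odd Gauss sums of a weakly integral modular category are never zero.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A theorem of Frobenius and Schur expresses the number of solutions of $x^2=1$ in a finite group as the total dimension of its orthogonal irreducible representations minus that of its symplectic ones. As the identity is a solution, the orthogonal representations always outweigh the symplectic ones. Linchenko and Montgomery \cite{LM} extended the theorem to every semisimple complex Hopf algebra $H$, with the trace $\Tr(S)$ of the antipode in place of the number of solutions. More generally, the number of solutions of $x^n=1$ is replaced by the $n$-th indicator $\nu_n(H)$ of the regular representation \cite{LM, KSZ2}, and we have $\nu_2(H)=\Tr(S)$. Up to normalization, these scalars are the higher Gauss sums of the Drinfeld double of $H$, and hence the quantum invariants of lens spaces.

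For a general Hopf algebra, $\nu_n(H)$ no longer counts anything, and one would like to know which properties of a count it retains. This problem was taken up by Kashina, Montgomery, and Ng \cite{KMN}. They proved that $\nu_n(H)$ is real and non-negative if the category of $H$-modules is modular, and they obtained a version of Cauchy's theorem in terms of these indicators. Shimizu \cite{Shi} computed $\nu_n(H)$ for many group-theoretical Hopf algebras, and proposed an analogue of the divisibility theorem of Frobenius. In another direction, Ng, Schopieray, and Wang \cite{NSW} showed that the $n$-th Gauss sum of a modular category is non-zero if $n$ is prime to the order of the twist.

These results leave two basic questions open. Is $\Tr(S)$ always positive, or at least non-zero? And for which $n$ can $\nu_n(H)$ vanish? To the best of our knowledge, neither has been answered. The analogue of the first one for quasi-Hopf algebras is immediate, as the second indicator of $\mathbf{Vect}_{\mathbb{Z}/2}^{\omega}$ is zero when $\omega$ is non-trivial. However, this is caused by an invertible object with indicator $-1$, and a Hopf algebra has no such module. Our first result answers the first question.

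\begin{namedthm*}{Theorem \ref{thm:traces}}
A complex number is the trace of the antipode of a semisimple complex Hopf algebra if and only if it is equal to $1$ or is an even integer.
\end{namedthm*}

\noindent For instance, the value $-2$ occurs in dimension $24$, and the value $0$ in dimension $32$. The construction is elementary: we glue a function algebra to a group algebra along a central group-like element. The resulting Hopf algebras are abelian extensions, a class that has long been studied and classified in small dimensions (see \cite{IK}). Our claim concerns their traces, and not the Hopf algebras themselves. The second question has the following answer.

\begin{namedthm*}{Theorem \ref{thm:vanishing}}
Let $n\geq 2$. There exists a semisimple complex Hopf algebra $H$ with $\nu_n(H)=0$ if and only if $n$ is even. Whatever the parity of $n$, there exists one for which $\nu_n(H)$ is a negative integer.
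\end{namedthm*}

The main point is to rule out vanishing when $n$ is odd, with no assumption on the structure of $H$ or on the common divisors of $n$ and $\dim(H)$. In a finite group, the number of solutions of $x^n=1$ is odd for odd $n$, because inversion pairs off the non-trivial ones. We show that this parity survives in much greater generality.

\begin{namedthm*}{Theorem \ref{thm:congruence}}
Let $\mathcal{C}$ be a weakly integral spherical fusion category, and let $n$ be odd. Then, $\nu_n(\mathcal{C})\equiv 1$ modulo every prime ideal above $2$ in the ring of algebraic integers. If $\mathcal{C}$ is integral, then $\nu_n(\mathcal{C})\equiv 1$ modulo $2$.
\end{namedthm*}

\noindent The substitute for inversion is topological. Namely, the lens space $L(n,1)$ is the double cover of $S^3$ branched along the $(2,n)$ torus knot, and this knot is fibered with periodic monodromy. In the integral case, this gives an operator of finite order with trace $1$, whose square has trace $\nu_n(\mathcal{C})$ or its conjugate. The idea of comparing the trace of an operator with that of its $p$-th power is not new: it underlies the proof of Cauchy's theorem in \cite{KSZ2}, and related congruences for the quantum invariants of periodic 3-manifolds were obtained in \cite{GKP}. For weakly integral modular categories, our congruence extends the non-vanishing result of \cite{NSW} to all odd $n$.

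\subsection*{Outline}

Section \ref{sec:prelim} collects the facts that we need about indicators and about Reshetikhin-Turaev invariants. In section \ref{sec:central}, we compute the indicators of a central product of two Hopf algebras. The three theorems above are proven in section \ref{sec:values}, which ends with some small examples.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$. All Hopf algebras and modules are finite dimensional, and $n$ is a positive integer.

\subsection{Indicators of Hopf Algebras}

Let $H$ be a semisimple Hopf algebra with antipode $S$. By \cite{LR1, LR2}, we have $S^2=\mathrm{Id}$. Let $\Lambda$ be the integral of $H$ with $\varepsilon(\Lambda)=1$. We write $h^{[n]}=h_{(1)}\cdots h_{(n)}$ for the $n$-th Sweedler power of $h\in H$, and $\chi_V$ for the character of a module $V$.

\begin{Definition}
The $n$-th indicator of an $H$-module $V$ is $\nu_n(V)=\chi_V(\Lambda^{[n]})$. In particular, the $n$-th indicator of the regular module is
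$$\nu_n(H)=\sum_V \dim(V)\,\nu_n(V),$$
where $V$ runs over the isomorphism classes of simple $H$-modules.
\end{Definition}

We will use the following two results. The first is from \cite{LM}, and the second from \cite{KSZ1}.

\begin{Theorem}\label{thm:LM}
If $V$ is simple, then $\nu_2(V)$ is $0$, $1$, or $-1$, according as $V$ is not self-dual, has an invariant non-degenerate symmetric form, or has an invariant non-degenerate alternating form. Moreover, $\nu_2(H)=\Tr(S)$.
\end{Theorem}

\begin{Theorem}\label{thm:KSZ}
If $H$ has a non-trivial self-dual simple module, then $\dim(H)$ is even.
\end{Theorem}

\subsection{Indicators of Fusion Categories}\label{sub:fusion}

Let $\mathcal{C}$ be a spherical fusion category. We write $d_V$ for the dimension of an object $V$, and $D=\sum_V d_V^2$ for the global dimension. Indicators are defined in this setting too (see \cite{NS}), and we set
$$\nu_n(\mathcal{C})=\sum_V d_V\,\nu_n(V),$$
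both sums being over the simple objects. If $\mathcal{C}$ is the category of $H$-modules, with the spherical structure given by $S^2=\mathrm{Id}$, we recover $\nu_n(H)$. Conventions in the literature differ by complex conjugation, which affects none of our statements.

Given a modular category $\mathcal{B}$ with twist $\theta$, its $n$-th Gauss sum is $\tau_n(\mathcal{B})=\sum_X d_X^2\theta_X^n$, where $X$ runs over the simple objects. This makes sense for negative $n$ as well. The scalars $\theta_X$ are roots of unity by Vafa's theorem (see section 3.1 of \cite{BK}), and the $d_X$ are real, so that $\tau_{-n}(\mathcal{B})=\overline{\tau_n(\mathcal{B})}$.

By \cite{Mu}, the Drinfeld center $\mathcal{Z}(\mathcal{C})$ is modular, has global dimension $D^2$, and satisfies $\tau_{1}=\tau_{-1}=D$. Theorem 4.1 of \cite{NS} states that
$$\nu_n(V)=\frac{1}{D}\sum_X \theta_X^n\, d_X\,\dim \mathrm{Hom}_{\mathcal{C}}(X,V),$$
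where $X$ runs over the simple objects of $\mathcal{Z}(\mathcal{C})$. Multiplying by $d_V$ and summing over $V$, we find
\begin{equation}\label{eqn:gauss}
\nu_n(\mathcal{C})=\frac{1}{D}\,\tau_n(\mathcal{Z}(\mathcal{C})).
\end{equation}

Recall that $\mathcal{C}$ is weakly integral if $\mathrm{FPdim}(\mathcal{C})$ is an integer, and integral if $\mathrm{FPdim}(V)$ is an integer for every $V$. Both properties pass to $\mathcal{Z}(\mathcal{C})$, as $\mathrm{FPdim}(\mathcal{Z}(\mathcal{C}))=\mathrm{FPdim}(\mathcal{C})^2$ and the forgetful functor preserves Frobenius-Perron dimensions. By propositions 8.24 and 8.27 of \cite{ENO}, a simple object $X$ of a weakly integral spherical fusion category satisfies $d_X^2=\mathrm{FPdim}(X)^2\in\mathbb{Z}$. In the integral case, we therefore have $d_X\in\mathbb{Z}$.

\subsection{Quantum Invariants of Open Books}\label{sub:openbooks}

We write $\mathrm{RT}$ for the Reshetikhin-Turaev invariant associated to $\mathcal{Z}(\mathcal{C})$ and to the square root $D$ of its global dimension. As $\tau_{\pm 1}=D$, no signature correction is needed. Explicitly, suppose that $M$ is obtained from $S^3$ by surgery along a framed link $L$ with $k$ components, and that $\Omega$ is a colored framed link in the complement of $L$. Then,
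\begin{equation}\label{eqn:RT}
\mathrm{RT}(M,\Omega)=D^{-k-1}\sum_{X_1,\ldots,X_k}d_{X_1}\cdots d_{X_k}\,\langle L(X_1,\ldots,X_k)\cup\Omega\rangle,
\end{equation}
where the bracket denotes the evaluation of a colored framed link in $S^3$. In particular, $\mathrm{RT}(S^3)=1/D$. The two orientations of the lens space $L(n,1)$ arise by surgery on the unknot with framings $n$ and $-n$. Thus, equation (\ref{eqn:gauss}) gives, for either orientation,
\begin{equation}\label{eqn:lens}
D\cdot\mathrm{RT}(L(n,1))\in\big\{\nu_n(\mathcal{C}),\,\overline{\nu_n(\mathcal{C})}\big\}.
\end{equation}

Let $\Sigma$ be a compact connected oriented surface with one boundary component, and let $\mathrm{Mod}(\Sigma)$ be its mapping class group, the boundary being fixed pointwise. Given $\phi\in\mathrm{Mod}(\Sigma)$, we cap $\Sigma$ off with a disc $B$, extend $\phi$ by the identity, and form the mapping torus $T_\phi$. It contains the solid torus $B\times S^1$, whose core is a framed knot $K$ for the product framing.

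The invariant $\mathrm{RT}$ is part of a topological field theory (chapters II to IV of \cite{Tu}, see also chapter 4 of \cite{BK}), which has no anomaly because $\tau_{\pm 1}=D$. We only need the following consequence.

\begin{Theorem}\label{thm:TFT}
For every simple object $X$ of $\mathcal{Z}(\mathcal{C})$, there is a finite dimensional linear representation $V_X$ of $\mathrm{Mod}(\Sigma)$ such that:
\begin{enumerate}
\item[a.] The Dehn twist along the boundary acts on $V_X$ as the scalar $\theta_X^{\pm 1}$;
\item[b.] For every $\phi$, we have $\Tr(\phi\,|\,V_X)=\mathrm{RT}(T_\phi,K(X))$.
\end{enumerate}
\end{Theorem}

Let $M_\phi$ denote the open book with page $\Sigma$ and monodromy $\phi$.

\begin{Lemma}\label{lem:openbook}
For every $\phi\in\mathrm{Mod}(\Sigma)$, we have
$$D\cdot\mathrm{RT}(M_\phi)=\sum_X d_X\,\Tr(\phi\,|\,V_X).$$
\end{Lemma}
\begin{proof}
The open book is obtained from $T_\phi$ by removing $B\times S^1$, and gluing in a solid torus in which the circles $\{b\}\times S^1$, for $b\in\partial B$, bound discs. This is surgery along the framed knot $K$. Adding $K$ to a surgery presentation of $T_\phi$, we get $\mathrm{RT}(M_\phi)=D^{-1}\sum_X d_X\,\mathrm{RT}(T_\phi,K(X))$ from equation (\ref{eqn:RT}). We conclude by part b of theorem \ref{thm:TFT}.
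\end{proof}

\section{Indicators of Central Products}\label{sec:central}

\subsection{The Product Formula}

Fix an integer $r\geq 2$, and write $\mu_r$ for the group of $r$-th roots of unity. Let $H$ and $H'$ be semisimple Hopf algebras, equipped with central group-like elements $z$ and $z'$ of order $r$. The element $z\otimes z'^{-1}$ is central and group-like, so that $z\otimes z'^{-1}-1\otimes 1$ generates a Hopf ideal of $H\otimes H'$.

\begin{Definition}
The central product $H\circ H'$ is the quotient of $H\otimes H'$ by this Hopf ideal.
\end{Definition}

For $\zeta\in\mu_r$, let $e_\zeta=\frac{1}{r}\sum_{j=0}^{r-1}\zeta^{-j}z^j$ be the central idempotent of $H$ on which $z$ acts by $\zeta$, and define $e'_\zeta\in H'$ in the same way. As algebras, we have
\begin{equation}\label{eqn:decomposition}
H\circ H'\cong\bigoplus_{\zeta\in\mu_r}e_\zeta H\otimes e'_\zeta H'.
\end{equation}
Thus, $H\circ H'$ is semisimple. By \cite{NZ}, $H$ is free over the group algebra of $\langle z\rangle$, whence $\dim(e_\zeta H)=\dim(H)/r$. The same holds for $H'$, so $H\circ H'$ has dimension $\dim(H)\dim(H')/r$.

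\begin{Definition}
For $\zeta\in\mu_r$, the corresponding partial indicator of $(H,z)$ is
$$\nu_n^{\zeta}(H)=\chi_H(e_\zeta\Lambda^{[n]})=\sum_{V}\dim(V)\,\nu_n(V),$$
where $V$ runs over the simple modules on which $z$ acts by $\zeta$.
\end{Definition}

\begin{Proposition}\label{prop:product}
We have $\nu_n(H\circ H')=\sum_{\zeta\in\mu_r}\nu_n^{\zeta}(H)\,\nu_n^{\zeta}(H')$.
\end{Proposition}
\begin{proof}
By equation (\ref{eqn:decomposition}), the simple modules over $H\circ H'$ are the $V\otimes V'$, where $V$ and $V'$ are simple, and $z$ and $z'$ act on them by the same scalar. The quotient map $H\otimes H'\rightarrow H\circ H'$ is a surjective map of Hopf algebras. It therefore sends the normalized integral $\Lambda\otimes\Lambda'$ to the normalized integral, and it commutes with Sweedler powers. As $(\Lambda\otimes\Lambda')^{[n]}=\Lambda^{[n]}\otimes\Lambda'^{[n]}$, the indicator of $V\otimes V'$ over $H\circ H'$ is $\nu_n(V)\nu_n(V')$. Multiplying by $\dim(V)\dim(V')$ and summing gives the formula.
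\end{proof}

\subsection{Function Algebras and Group Algebras}

Let $F$ be a finite group. A surjective homomorphism $s:F\rightarrow\mu_r$ is a central group-like element of order $r$ in the Hopf algebra $\mathbb{C}^F$ of functions on $F$.

\begin{Lemma}\label{lem:functions}
The partial indicators of $(\mathbb{C}^F,s)$ are
$$\nu_n^{\zeta}(\mathbb{C}^F)=\#\{f\in F\ :\ f^n=1,\ s(f)=\zeta\}.$$
\end{Lemma}
\begin{proof}
The simple modules are given by evaluation at the elements $f$ of $F$, and $s$ acts on such a module by $s(f)$. The normalized integral is the characteristic function of the identity, and $h^{[n]}(f)=h(f^n)$ for every function $h$. Hence, the indicator of this module is $1$ if $f^n=1$, and $0$ otherwise.
\end{proof}

Now, let $G$ be a finite group with a central element $w$ of order $r$. For $0\leq j<r$, we write $N_j=\#\{g\in G\ :\ g^n=w^j\}$.

\begin{Lemma}\label{lem:groups}
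The partial indicators of $(\mathbb{C}G,w)$ are
$$\nu_n^{\zeta}(\mathbb{C}G)=\frac{1}{r}\sum_{j=0}^{r-1}\zeta^{j}N_j.$$
\end{Lemma}
\begin{proof}
We have $\Lambda^{[n]}=|G|^{-1}\sum_g g^n$ and $e_\zeta=\frac{1}{r}\sum_j\zeta^{j}w^{-j}$. The regular character takes the value $|G|$ on $w^{-j}g^n$ if $g^n=w^j$, and $0$ otherwise.
\end{proof}

The partial indicators of a group algebra may be negative, although their sum $N_0$ is positive. The effect of the central product with $\mathbb{C}^F$ is to reweight the terms of this sum. We will choose $F$ so as to favor the negative ones.

\section{The Values of the Indicators}\label{sec:values}

Given $a\geq 1$, we write $D_a$ for the dihedral group of order $2a$, which consists of $a$ rotations and $a$ reflections. We always equip it with the homomorphism $s:D_a\rightarrow\{\pm 1\}$ whose kernel is the group of rotations. For even $n$, lemma \ref{lem:functions} gives
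\begin{equation}\label{eqn:dihedral}
\nu_n^{+1}(\mathbb{C}^{D_a})=\gcd(n,a),\qquad \nu_n^{-1}(\mathbb{C}^{D_a})=a.
\end{equation}

\subsection{The Trace of the Antipode}

Let $Q_8$ be the quaternion group, with its central involution $w$. We set
$$H_a=\mathbb{C}^{D_a}\circ\mathbb{C}Q_8,$$
a semisimple Hopf algebra of dimension $8a$.

\begin{Proposition}\label{prop:Ha}
The antipode of $H_a$ has trace $4-2a$ if $a$ is odd, and $8-2a$ if $a$ is even.
\end{Proposition}
\begin{proof}
In $Q_8$, two elements square to $1$, and six square to $w$. By lemma \ref{lem:groups}, we have $\nu_2^{+1}(\mathbb{C}Q_8)=4$ and $\nu_2^{-1}(\mathbb{C}Q_8)=-2$. Theorem \ref{thm:LM}, proposition \ref{prop:product}, and equation (\ref{eqn:dihedral}) then show that the trace is $4\gcd(2,a)-2a$.
\end{proof}

\begin{Theorem}\label{thm:traces}
A complex number is the trace of the antipode of a semisimple complex Hopf algebra if and only if it is equal to $1$ or is an even integer.
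\end{Theorem}
\begin{proof}
Let $H$ be semisimple. As $S$ is an involution, $\Tr(S)$ is an integer of the same parity as $\dim(H)$. If it is odd, the trivial module is the only self-dual simple module by theorem \ref{thm:KSZ}, so that $\Tr(S)=1$ by theorem \ref{thm:LM}.

Conversely, the value $1$ is attained by the Hopf algebra $\mathbb{C}$. For odd $a$, the antipode of the group algebra $\mathbb{C}D_a$ has trace $a+1$, which accounts for the positive even integers. By proposition \ref{prop:Ha}, the Hopf algebras $H_4,H_6,H_8,\ldots$ give the values $0,-4,-8,\ldots$, and $H_3,H_5,H_7,\ldots$ give the values $-2,-6,-10,\ldots$.
\end{proof}

\subsection{A Congruence for Odd Indicators}

Throughout this subsection, congruences are taken in the ring of all algebraic integers.

\begin{Lemma}\label{lem:square}
If $A$ is an operator of finite order on a finite dimensional complex vector space, then $\Tr(A^2)\equiv\Tr(A)^2$ modulo $2$.
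\end{Lemma}
\begin{proof}
The eigenvalues $\lambda_i$ of $A$ are roots of unity, and the two sides differ by $2\sum_{i<j}\lambda_i\lambda_j$.
\end{proof}

\begin{Proposition}\label{prop:operators}
Let $\mathcal{C}$ be a spherical fusion category, and let $n\geq 3$ be odd. There exist operators $A_X$ of finite order, indexed by the simple objects $X$ of $\mathcal{Z}(\mathcal{C})$, such that
$$\sum_X d_X\,\Tr(A_X)=1\qquad\text{and}\qquad\sum_X d_X\,\Tr(A_X^2)=\nu_n(\mathcal{C}).$$
\end{Proposition}
\begin{proof}
The $(2,n)$ torus knot is fibered. Its fiber $\Sigma$ is a linear plumbing of $n-1$ Hopf bands, and has one boundary component. Its monodromy $\phi$ is the product of the Dehn twists, all of the same sign, along the cores of these bands. The cores form a chain of even length $n-1$, of which $\Sigma$ is a regular neighborhood. By the chain relation (proposition 4.12 of \cite{FM}), $\phi^{2n}$ is the Dehn twist along $\partial\Sigma$ or its inverse. Let $A_X$ be the action of $\phi$ on $V_X$. By part a of theorem \ref{thm:TFT}, $A_X^{2n}$ is the scalar $\theta_X^{\pm1}$, which is a root of unity. Hence, $A_X$ has finite order.

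By construction, $M_\phi$ is $S^3$, so the first equality follows from lemma \ref{lem:openbook}. The open book $M_{\phi^2}$ is the double cover of $M_\phi$ branched along the binding. The double cover of $S^3$ branched along the $(2,n)$ torus knot is $L(n,1)$, up to orientation (chapter 10 of \cite{Ro}). By lemma \ref{lem:openbook} and equation (\ref{eqn:lens}), the sum $\sum_X d_X\Tr(A_X^2)$ is thus $\nu_n(\mathcal{C})$ or its conjugate. In the latter case, we replace every $A_X$ by its inverse. As the $d_X$ are real, this conjugates both sums.
\end{proof}

\begin{Theorem}\label{thm:congruence}
Let $\mathcal{C}$ be a weakly integral spherical fusion category, and let $n$ be odd. Then, $\nu_n(\mathcal{C})\equiv 1$ modulo every prime ideal above $2$ in the ring of algebraic integers. If $\mathcal{C}$ is integral, then $\nu_n(\mathcal{C})\equiv 1$ modulo $2$.
\end{Theorem}
\begin{proof}
We have $\nu_1(\mathcal{C})=1$ by equation (\ref{eqn:gauss}), so we may assume that $n\geq 3$. Let $I$ be a prime ideal above $2$, or the ideal generated by $2$ if $\mathcal{C}$ is integral. We claim that $d_X^2\equiv d_X$ modulo $I$ for every simple object $X$ of $\mathcal{Z}(\mathcal{C})$. In the integral case, this holds because $d_X$ is an integer. In general, $d_X^2$ is an integer by subsection \ref{sub:fusion}, so that
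$$(d_X^2-d_X)^2\equiv d_X^4-d_X^2\equiv 0 \pmod 2,$$
and the claim follows as $I$ is prime.

Using proposition \ref{prop:operators}, lemma \ref{lem:square}, and the additivity of squaring modulo $2$, we obtain
$$\nu_n(\mathcal{C})=\sum_X d_X\Tr(A_X^2)\equiv\sum_X d_X^2\,\Tr(A_X)^2\equiv\Big(\sum_X d_X\Tr(A_X)\Big)^2=1$$
modulo $I$, as desired.
\end{proof}

\begin{Corollary}\label{cor:gauss}
If $\mathcal{B}$ is a weakly integral modular category, then $\tau_n(\mathcal{B})\neq 0$ for every odd $n$.
\end{Corollary}
\begin{proof}
By \cite{Mu}, there is an equivalence of ribbon categories $\mathcal{Z}(\mathcal{B})\simeq\mathcal{B}\boxtimes\mathcal{B}^{\mathrm{rev}}$. Equation (\ref{eqn:gauss}) thus reads $|\tau_n(\mathcal{B})|^2=\dim(\mathcal{B})\,\nu_n(\mathcal{B})$, which is non-zero by theorem \ref{thm:congruence}.
\end{proof}

\begin{Remark}
Theorem \ref{thm:congruence} cannot be proven by merely pairing each simple object with its dual, because non-trivial self-dual objects may contribute odd terms. For instance, the two irreducible representations of dimension $3$ of the alternating group $A_5$ are self-dual, and have third indicator $1$. Further, some hypothesis on the dimensions is needed, as the third indicator of the Fibonacci category is $(3+\sqrt{5})/2$.
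\end{Remark}

\subsection{Vanishing and Negative Indicators}

\begin{Proposition}\label{prop:even}
Let $n$ be even, and let $2^k$ be the largest power of $2$ dividing $n$. For every $a\geq 1$, there is a semisimple Hopf algebra $H$ with
$$\nu_n(H)=2^{k-1}n^2(3-a).$$
\end{Proposition}
\begin{proof}
Consider the semidirect product
$$G=\langle x,t\ |\ x^{2n}=1,\ t^{2^{k+1}}=1,\ txt^{-1}=x^{-1}\rangle.$$
As $k\geq 1$, the involution $w=t^{2^k}$ is central. Let $g=x^it^j$ with $0\leq i<2n$ and $0\leq j<2^{k+1}$. If $j$ is even, then $t^j$ is central and $t^{jn}=1$, so $g^n=x^{in}$. This is never equal to $w$, and is trivial exactly when $i$ is even. If $j$ is odd, then $g^2=t^{2j}$, so $g^n=t^{jn}=w$. We have found that $N_0=2^kn$ and $N_1=2^{k+1}n$. By lemma \ref{lem:groups},
$$\nu_n^{+1}(\mathbb{C}G)=3\cdot 2^{k-1}n,\qquad\nu_n^{-1}(\mathbb{C}G)=-2^{k-1}n.$$
By equation (\ref{eqn:dihedral}), the corresponding partial indicators of $\mathbb{C}^{D_{an}}$ are $n$ and $an$. Proposition \ref{prop:product} shows that $H=\mathbb{C}^{D_{an}}\circ\mathbb{C}G$ has the required indicator.
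\end{proof}

\begin{Proposition}\label{prop:negative}
Let $p$ be a prime divisor of $n$, and let $p^k$ be the largest power of $p$ dividing $n$. For every prime $q\equiv 1 \pmod p$ that does not divide $n$, there is a semisimple Hopf algebra $H$ with
$$\nu_n(H)=p^{k-1}\big(p-(p-1)(q-1)^2\big).$$
\end{Proposition}
\begin{proof}
Let $G=\mathbb{Z}/q\rtimes\mathbb{Z}/p^{k+1}$, where a generator $t$ of the second factor acts by an automorphism of order $p$. Then, $t^p$ is central, and $w=t^{p^k}$ is a central element of order $p$. Let $F=G/\langle t^p\rangle$ be the non-abelian group of order $pq$, and let $s:F\rightarrow\mu_p$ be a surjection, whose kernel is necessarily $\mathbb{Z}/q$.

The elements of $F$ outside of this kernel have order $p$, and $q$ does not divide $n$. By lemma \ref{lem:functions}, we have $\nu_n^{1}(\mathbb{C}^F)=1$, and $\nu_n^{\zeta}(\mathbb{C}^F)=q$ for $\zeta\neq 1$.

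Next, let $g=xt^j\in G$ with $x\in\mathbb{Z}/q$ and $0\leq j<p^{k+1}$. If $p$ divides $j$, then $g^n=x^n$, which lies in $\langle w\rangle$ only for $x=1$. If $p$ does not divide $j$, then $t^j$ fixes no non-trivial element of $\mathbb{Z}/q$, so $g$ is conjugate to $t^j$. In this case, $g^n=t^{jn}=w^{jn/p^k}$. It follows that $N_0=p^k$, and that $N_c=qp^k$ for $0<c<p$. Lemma \ref{lem:groups} yields
$$\nu_n^{1}(\mathbb{C}G)=p^{k-1}\big(1+(p-1)q\big),\qquad\nu_n^{\zeta}(\mathbb{C}G)=p^{k-1}(1-q)\quad\text{for }\zeta\neq 1.$$
By proposition \ref{prop:product}, the indicator of $H=\mathbb{C}^F\circ\mathbb{C}G$ is
$$p^{k-1}\big(1+(p-1)q+(p-1)q(1-q)\big)=p^{k-1}\big(p-(p-1)(q-1)^2\big),$$
as claimed.
\end{proof}

\begin{Theorem}\label{thm:vanishing}
Let $n\geq 2$. There exists a semisimple complex Hopf algebra $H$ with $\nu_n(H)=0$ if and only if $n$ is even. Whatever the parity of $n$, there exists one for which $\nu_n(H)$ is a negative integer.
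\end{Theorem}
\begin{proof}
The category of modules over a semisimple Hopf algebra is integral, so $\nu_n(H)\neq 0$ for odd $n$ by theorem \ref{thm:congruence}. If $n$ is even, we take $a=3$ in proposition \ref{prop:even}. For the last assertion, a prime $q$ as in proposition \ref{prop:negative} exists by Dirichlet's theorem. As $q-1\geq p$, we have $(p-1)(q-1)^2>p$, so the resulting indicator is negative.
\end{proof}

\begin{Corollary}
Let $E$ be a finite set of positive integers. There exists a semisimple Hopf algebra $H$ such that $\nu_n(H)=0$ for all $n\in E$ if and only if every element of $E$ is even.
\end{Corollary}
\begin{proof}
This follows from theorem \ref{thm:vanishing}, as $\nu_1(H)=1$ and $\nu_n(H\otimes H')=\nu_n(H)\nu_n(H')$.
\end{proof}

\subsection{Examples}

\begin{Example}
The Hopf algebra $H_3$ has dimension $24$. It has twelve modules of dimension $1$, four of which are self-dual, and three simple modules of dimension $2$, all of which are symplectic. Thus, $\Tr(S)=4-6=-2$. The Hopf algebra $H_4$ has dimension $32$. It has sixteen modules of dimension $1$, eight of which are self-dual, and four symplectic simple modules of dimension $2$. Thus, $\Tr(S)=8-8=0$. By equation (\ref{eqn:gauss}), the second Gauss sum of the Drinfeld double of $H_4$ vanishes, so the parity assumption in corollary \ref{cor:gauss} is needed even for doubles of Hopf algebras.
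\end{Example}

The ratio $\Tr(S)/\dim(H_a)$ tends to $-1/4$ as $a$ grows. A different construction reaches a smaller value.

\begin{Example}
Let $G=\mathbb{F}_2^3\times\mathbb{F}_2^3$, and define $c(x,y)\in\mathbb{F}_2$ to be $1$ if $x$ and $y$ are linearly independent, and $0$ otherwise. Writing $\delta(x)=(1+x_1)(1+x_2)(1+x_3)$, we have
$$c(x,y)=1+\delta(x)+\delta(y)+\delta(x+y).$$
This function has degree at most $3$ and vanishes on both factors of $G$. It is therefore a sum of monomials of degree at most $3$, each involving a coordinate of $x$ and a coordinate of $y$. Repeating a variable where necessary, we obtain a trilinear form $T$ on $G$ that vanishes on both factors and satisfies $T(g,g,g)=c(g)$.

The 3-cocycle $\omega=(-1)^T$ is trivial on the two complementary factors of $G$. By \cite{Os}, $\mathbf{Vect}_G^{\omega}$ is then Morita equivalent to the category of modules over a semisimple Hopf algebra $H$ of dimension $64$. Both categories have the same Drinfeld center, with the spherical structure for which all dimensions are positive. By equation (\ref{eqn:gauss}), they have the same second indicator. The simple object $g$ of $\mathbf{Vect}_G^{\omega}$ has second indicator $\omega(g,g,g)$, and there are $42$ linearly independent pairs. Hence,
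$$\Tr(S)=\sum_{g\in G}(-1)^{c(g)}=22-42=-20.$$
This is an instance of the formula of \cite{Shi} for group-theoretical Hopf algebras.
\end{Example}

\begin{Remark}
A symplectic module has dimension at least $2$, so theorem \ref{thm:LM} gives $\Tr(S)>-\dim(H)/2$ for every semisimple Hopf algebra $H$. Together with the last example, this places the infimum of $\Tr(S)/\dim(H)$ between $-1/2$ and $-5/16$. We have not determined its exact value.
\end{Remark}

\begin{thebibliography}{NSW19}

\bibitem[BK01]{BK}
Bojko Bakalov and Alexander Kirillov, Jr.
\newblock {\em Lectures on Tensor Categories and Modular Functors}.
\newblock University Lecture Series 21. AMS, 2001.

\bibitem[ENO05]{ENO}
Pavel Etingof, Dmitri Nikshych, and Viktor Ostrik.
\newblock On fusion categories.
\newblock {\em Ann. Math.}, 162:581--642, 2005.

\bibitem[FM12]{FM}
Benson Farb and Dan Margalit.
\newblock {\em A Primer on Mapping Class Groups}.
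\newblock Princeton University Press, 2012.

\bibitem[GKP02]{GKP}
Patrick M. Gilmer, Joanna Kania-Bartoszy\'nska, and J\'ozef H. Przytycki.
\newblock 3-manifold invariants and periodicity of homology spheres.
\newblock {\em Algebr. Geom. Topol.}, 2:825--842, 2002.

\bibitem[IK02]{IK}
Masaki Izumi and Hideki Kosaki.
\newblock Kac algebras arising from composition of subfactors: general theory and classification.
\newblock {\em Mem. Amer. Math. Soc.}, 158(750), 2002.

\bibitem[KMN12]{KMN}
Yevgenia Kashina, Susan Montgomery, and Siu-Hung Ng.
\newblock On the trace of the antipode and higher indicators.
\newblock {\em Israel J. Math.}, 188:57--89, 2012.

\bibitem[KSZ02]{KSZ1}
Yevgenia Kashina, Yorck Sommerh\"auser, and Yongchang Zhu.
\newblock Self-dual modules of semisimple Hopf algebras.
\newblock {\em J. Algebra}, 257:88--96, 2002.
\newblock arXiv:math/0106254.

\bibitem[KSZ06]{KSZ2}
Yevgenia Kashina, Yorck Sommerh\"auser, and Yongchang Zhu.
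\newblock On higher Frobenius-Schur indicators.
\newblock {\em Mem. Amer. Math. Soc.}, 181(855), 2006.
\newblock arXiv:math/0311199.

\bibitem[LM00]{LM}
Vitaly Linchenko and Susan Montgomery.
\newblock A Frobenius-Schur theorem for Hopf algebras.
\newblock {\em Algebr. Represent. Theory}, 3:347--355, 2000.

\bibitem[LR88a]{LR1}
Richard G. Larson and David E. Radford.
\newblock Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple.
\newblock {\em J. Algebra}, 117:267--289, 1988.

\bibitem[LR88b]{LR2}
Richard G. Larson and David E. Radford.
\newblock Semisimple cosemisimple Hopf algebras.
\newblock {\em Amer. J. Math.}, 110:187--195, 1988.

\bibitem[M\"ug03]{Mu}
Michael M\"uger.
\newblock From subfactors to categories and topology II: The quantum double of tensor categories and subfactors.
\newblock {\em J. Pure Appl. Algebra}, 180:159--219, 2003.

\bibitem[NS07]{NS}
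Siu-Hung Ng and Peter Schauenburg.
\newblock Frobenius-Schur indicators and exponents of spherical categories.
\newblock {\em Adv. Math.}, 211:34--71, 2007.

\bibitem[NSW19]{NSW}
Siu-Hung Ng, Andrew Schopieray, and Yilong Wang.
\newblock Higher Gauss sums of modular categories.
\newblock {\em Selecta Math.}, 25, article 53, 2019.

\bibitem[NZ89]{NZ}
Warren D. Nichols and M. Bettina Zoeller.
\newblock A Hopf algebra freeness theorem.
\newblock {\em Amer. J. Math.}, 111:381--385, 1989.

\bibitem[Ost03]{Os}
Viktor Ostrik.
\newblock Module categories over the Drinfeld double of a finite group.
\newblock {\em Int. Math. Res. Not.}, 2003(27):1507--1520, 2003.

\bibitem[Rol76]{Ro}
Dale Rolfsen.
\newblock {\em Knots and Links}.
\newblock Publish or Perish, 1976.

\bibitem[Tur94]{Tu}
Vladimir G. Turaev.
\newblock {\em Quantum Invariants of Knots and 3-Manifolds}.
\newblock De Gruyter Studies in Mathematics 18. De Gruyter, 1994.

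\end{thebibliography}

\end{document}
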